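\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abr}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Sharp Radon Transform Inequality For Matrix-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
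The endpoint inequality for the Radon transform in $\R^d$ has an extension to tensor products of positive matrix-valued functions. We show that for $d\le 7$ the optimal constant in this extension equals the scalar one, and that the values of any extremizer commute. The same constant then bounds every Radon-like operator which obeys the same $L^2$ estimate as the Radon transform. For $d\ge 26$ the matrix constant is strictly larger than the scalar one, and their ratio has exact order $d^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\ge 2$, and put $n=d+1$ and $p=(d+1)/d$. Points of $\R^d$ are written $x=(x',x_d)\in\R^{d-1}\times\R$. When hyperplanes are parametrized as graphs, the Radon transform becomes
\begin{equation}
\cR^\sharp f(x)=\int_{\R^{d-1}} f(y',x_d+x'\cdot y')\,dy'.
\end{equation}
This operator maps $L^p(\R^d)$ to $L^{d+1}(\R^d)$ \cite{oberlinstein}. In bilinear form,
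\begin{equation}\label{scalar}
\Big|\int_{\R^d} g\cdot\cR^\sharp f\,\Big|\le \bA_d\norm{g}_p\norm{f}_p .
\end{equation}
Christ \cite{christ} proved that the extremizers $f$ are the multiples of $(1+|\phi(x)|^2)^{-d/2}$, with $\phi$ affine and invertible. Hence the optimal constant is
\begin{equation}\label{constant}
\bA_d=m_d\,m_{d+1}^{-(d-1)/(d+1)},\qquad\text{where } m_j=\frac{\pi^{j/2}}{\Gamma(j/2)}.
\end{equation}
By Stirling's formula, $\bA_d\sim e\sqrt{2\pi/d}$ as $d\to\infty$. Christ's theorem settled an endpoint case of a conjecture of Baernstein and Loss \cite{baernsteinloss}, and was extended to $k$-planes by Drouot \cite{drouot} and Flock \cite{flock}. On the sphere, \eqref{scalar} becomes Busemann's intersection inequality \cite{busemann}; see \cite{drury},\cite{rubin}.

Both Christ and Busemann use symmetrization. Mere boundedness, in contrast, follows from Plancherel's theorem by complex interpolation \cite{littman},\cite{oberlinstein}, and therefore persists in settings where there is nothing to symmetrize. Does the optimal constant persist as well? We study two such settings. In both, the answer depends on the dimension.

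In the first, the functions take values which need not commute. Let $\cH,\cK$ be finite-dimensional complex Hilbert spaces. Let $f,g$ be measurable functions whose values are positive semidefinite operators on $\cH,\cK$ respectively; we call these \emph{positive matrix functions}. Set
\begin{equation}
\norm{f}_{[p]}=\Big\|\int f^p\Big\|^{1/p},
\end{equation}
where the norm on the right is the operator norm. Let $\bA_d^\otimes$ be the smallest constant such that
\begin{equation}\label{matrix}
\Big\|\int_{\R^d} g(x)\otimes\cR^\sharp f(x)\,dx\Big\|\le \bA_d^\otimes\,\norm{g}_{[p]}\norm{f}_{[p]}
\end{equation}
for all $\cH,\cK,f,g$. If the values of $f$ commute with one another, and so do those of $g$, then \eqref{matrix} is a direct sum of copies of \eqref{scalar}. In particular $\bA_d^\otimes\ge\bA_d$.

\begin{theorem}\label{thm:main}
\ \newline
(i) If $2\le d\le 7$, then $\bA_d^\otimes=\bA_d$.
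\newline
(ii) If $d\ge 26$, then $\bA_d^\otimes>\bA_d$.
\newline
(iii) For every $d\ge 2$,
\[
\tfrac1{16}\sqrt{(d+1)/2}\;\bA_d\ \le\ \bA_d^\otimes\ \le\ 2\sqrt{2\pi}.
\]
Thus $\bA_d^\otimes/\bA_d$ is comparable to $d^{1/2}$.
\end{theorem}

In the language of quantum information, \eqref{scalar} is a Bell inequality and $\bA_d^\otimes$ is its entangled value \cite{tsirelson},\cite{palazuelosvidick}. A scalar inequality for a positive operator does not formally imply its analogue \eqref{matrix}, even with a worse constant. For instance, if $a,b\in\{\pm1\}^N$ are uniformly distributed and $\rho$-correlated, $0<\rho<1$, then hypercontractivity says that $\mathbb E\,g(a)f(b)\le\norm{g}_{1+\rho}\norm{f}_{1+\rho}$. The functions $f(a)=g(a)=aa^T/N$ violate the tensor version by an unbounded factor as $N\to\infty$; this is the Khot--Vishnoi example of \cite{BRSW}.

Next consider cases of equality. Testing \eqref{matrix} on a vector $\psi\in\cK\otimes\cH$, one may compress $f,g$ to the smallest subspaces whose tensor product contains $\psi$. Since $t^p$ is operator convex, this does not increase their norms. So it is natural to assume that $\psi$ has \emph{full rank}, meaning that its matrix of coefficients is invertible.

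\begin{theorem}\label{thm:uniqueness}
Let $2\le d\le 7$. Let $f,g$ be positive matrix functions with $\norm{f}_{[p]}=\norm{g}_{[p]}=1$, and let $\psi\in\cK\otimes\cH$ be a unit vector of full rank. Then
\[
\int\big\langle (g(x)\otimes\cR^\sharp f(x))\psi,\psi\big\rangle\,dx=\bA_d
\]
if and only if there are orthogonal decompositions $\cK=\bigoplus_j\cK_j$ and $\cH=\bigoplus_j\cH_j$ such that $\psi\in\bigoplus_j\cK_j\otimes\cH_j$ and, almost everywhere,
\[
g=\bigoplus_j g_jI_{\cK_j},\qquad f=\bigoplus_j f_jI_{\cH_j},
\]
where $g_j,f_j$ are scalar functions of norm one which realize equality in \eqref{scalar}.
\end{theorem}

In the second setting, the geometry is discarded. Let $X,Y$ be $\sigma$-finite measure spaces. Let $\nu_{x,y}$ be positive measures on $\R$ of mass at most $1$, depending measurably on $(x,y)\in X\times Y$. Define
\begin{equation}
Tf(x,t)=\int_Y\int_\R f(y,t+r)\,d\nu_{x,y}(r)\,dy,
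\qquad
U_\tau(x,y)=\int_\R e^{i\tau r}\,d\nu_{x,y}(r).
\end{equation}
We say that $T$ is \emph{$d$-admissible} if
\begin{equation}\label{admissible}
\Big|\iint \alpha(x)\beta(y)U_\tau(x,y)\,dx\,dy\Big|\le \Big(\frac{2\pi}{|\tau|}\Big)^{(d-1)/2}\norm{\alpha}_2\norm{\beta}_2
\end{equation}
for all $\tau\ne0$ and all $\alpha,\beta\in L^1\cap L^2$. For $T=\cR^\sharp$, the measure $\nu_{x,y}$ is the unit mass at $x\cdot y$, and \eqref{admissible} is Plancherel's theorem in $\R^{d-1}$.

\begin{theorem}\label{thm:general}
Let $2\le d\le7$, and let $T$ be $d$-admissible. For all positive matrix functions $f,g$,
\begin{equation}\label{general}
\Big\|\int_{X\times\R} g\otimes Tf\,\Big\|\le\bA_d\norm{g}_{[p]}\norm{f}_{[p]}.
\end{equation}
In particular, $\norm{Tf}_{d+1}\le\bA_d\norm{f}_{(d+1)/d}$ for scalar $f$. For every sufficiently large $d$, even this scalar conclusion is false.
\end{theorem}

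Thus for $d\le 7$, the Radon transform has the largest norm of all $d$-admissible operators. No smoothness is required, and no bound on the number of hypersurfaces passing through $d$ points. Here is an example. Write $z=(u,v,w)\in\R^k\times\R^k\times\R^l$, where $k\ge1$, $l\ge0$ and $2k+l=d-1$. For a function $\varphi:\R^k\to\R$, let
\[
\cC_\varphi f(x)=\int_{\R^{d-1}} f\big(x'-z,\ x_d-u\cdot v-\varphi(v)-\tfrac12|w|^2\big)\,dz.
\]

\begin{corollary}\label{cor:ruled}
Let $3\le d\le 7$. For every Borel function $\varphi$, the norm of $\cC_\varphi$ from $L^{(d+1)/d}(\R^d)$ to $L^{d+1}(\R^d)$ is exactly $\bA_d$.
\end{corollary}

Our results are incomplete in one respect: we do not know whether $\bA_d^\otimes=\bA_d$ for $8\le d\le25$, nor the first dimension in which Theorem~\ref{thm:general} fails. Remark~\ref{rem:eight} shows why the proof stops at $d=7$.

The argument has four steps.
\newline
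(i) The bilinear form is embedded in the usual analytic family. On one vertical line this family is controlled by \eqref{admissible}. Further to the left it is, up to Gamma factors, the Mellin transform of a positive measure, whether or not the matrices commute. See \S\ref{section:identities}.
\newline
(ii) The three lines theorem is replaced by an inequality which uses this positivity, and which loses nothing for the extremizers of \eqref{scalar}. It is proved in \S\ref{section:threelines} and applied in \S\ref{section:upper}.
\newline
(iii) Equality produces a matrix Gaussian whose Fourier transform is again a matrix Gaussian. In \S\ref{section:equality} we show that such a function is diagonal.
\newline
(iv) In \S\ref{section:high}, reproducing kernels on the sphere furnish the counterexamples.

The closest precedent for steps (i) and (ii) that we know is the proof of the Blaschke--Santal\'o inequality by Bianchi and Kelly \cite{bianchikelly}, in which Plancherel's theorem is combined with a one-dimensional extremal problem. An auxiliary function subject to sign conditions on both sides of a transform is familiar from linear programming bounds \cite{cohnelkies}. The use of Hilbert space inequalities to bound entangled values goes back to Tsirelson \cite{tsirelson}. We do not use the theorem of \cite{christ}; for $d\le7$ it is recovered, without rearrangements, as the scalar case of our results.

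\medskip
\noindent{\bf Notation:}\ We abbreviate $m=m_n$, which is half the area of $S^{n-1}$, and $\abr{x}=(1+|x|^2)^{1/2}$. The operator inside the norm on the left in \eqref{general} is denoted by $\cB(g,f)$. Given a unit vector $\psi\in\cK\otimes\cH$, we write $\omega(B)=\langle B\psi,\psi\rangle$. Since $\cB(g,f)\ge0$, its norm is the supremum of $\omega(\cB(g,f))$ over all $\psi$. Complex powers of a positive semidefinite matrix are taken to vanish on its kernel. On $\R$, $\widehat K(\tau)=\int K(u)e^{-i\tau u}\,du$. Finally, $(a)_j=a(a+1)\cdots(a+j-1)$.

\section{Identities}\label{section:identities}

We first record the well-known passage to the sphere \cite{drury},\cite{rubin}. Define points of $S^{n-1}$ by
\[
u(y)=\frac{(y',y_d,1)}{\abr{y}},\qquad v(x)=\frac{(-x',1,-x_d)}{\abr{x}}.
\]
Write $\mathbb E_u$ for the mean over $S^{n-1}$, and $\mathbb E_{u\perp v}$ for the rotation-invariant mean over orthonormal pairs.

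\begin{lemma}\label{lemma:sphere}
Let $\Phi,\Psi$ be even, continuous, positive matrix functions on $S^{n-1}$. Let $f(y)=\abr{y}^{-d}\Phi(u(y))$ and $g(x)=\abr{x}^{-d}\Psi(v(x))$. Then
\begin{gather*}
\int f^p=m\,\mathbb E_u\Phi(u)^p,\qquad \int g^p=m\,\mathbb E_v\Psi(v)^p,\\
\int g\otimes\cR^\sharp f=m_d\,m\;\mathbb E_{u\perp v}\,\Psi(v)\otimes\Phi(u).
\end{gather*}
\end{lemma}

\begin{proof}
Each of the maps $u,v$ carries $\abr{y}^{-n}dy$ to surface measure on a hemisphere. This gives the first two identities. Since $y_d-x_d-x'\cdot y'=\abr{x}\abr{y}\,u(y)\cdot v(x)$,
\[
\cR^\sharp f(x)=\abr{x}^{-1}\int\delta(u(y)\cdot v(x))\,\Phi(u(y))\,\abr{y}^{-n}\,dy.
\]
This is $m_d\abr{x}^{-1}$ times the mean of $\Phi$ over $S^{n-1}\cap v(x)^\perp$, and the third identity follows.
\end{proof}

According to \eqref{constant},
\begin{equation}\label{normalized}
\bA_d\,m^{2/p}=m_d\,m.
\end{equation}
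So the choice $\Phi=\Psi=1$ realizes equality in \eqref{scalar}.

Two meromorphic functions will be used throughout:
\begin{equation}
\gamma(z)=2\Gamma(z)\cos\frac{\pi z}{2}=2^z\sqrt\pi\,\frac{\Gamma(\frac z2)}{\Gamma(\frac{1-z}2)},
\qquad
c(z)=\frac{\Gamma(\frac n2)\Gamma(\frac{1-z}2)}{\sqrt\pi\,\Gamma(\frac{n-z}2)}.
\end{equation}
The second equals $\mathbb E_u|u_1|^{-z}$ for $\Re z<1$. Their product is
\begin{equation}\label{gammac}
\gamma(z)c(z)=2^z\,\Gamma(\tfrac n2)\,\Gamma(\tfrac z2)\big/\Gamma(\tfrac{n-z}2).
\end{equation}
For $0<\Re z<1$ and $u\ne0$,
\begin{equation}\label{riesz}
\int_\R|\tau|^{z-1}e^{-i\tau u-\eps|\tau|}\,d\tau
=\Gamma(z)\big((\eps+iu)^{-z}+(\eps-iu)^{-z}\big)\longrightarrow\gamma(z)|u|^{-z}
\end{equation}
as $\eps\to0^+$, and these functions are $O(|u|^{-\Re z})$ uniformly in $\eps$.

Now let $T$ be $d$-admissible, with $d\ge2$ arbitrary, and fix a unit vector $\psi$. By a \emph{step function} on $Y\times\R$ we mean a positive matrix function which is constant on each of finitely many sets $E\times J$, with $E$ of finite measure and $J$ a bounded interval, and vanishes elsewhere; likewise on $X\times\R$. For step functions $f,g$, put $f_z=f^{(n-z)/d}$ and $g_z=g^{(n-z)/d}$, and define
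\begin{align*}
K_z(u)&=\int\omega\big(g_z(x,t)\otimes f_z(y,t+r+u)\big)\,d\nu_{x,y}(r)\,dt\,dx\,dy,\\
\Lambda(z)&=\int_\R|\tau|^{z-1}\widehat{K_z}(\tau)\,d\tau.
\end{align*}

\begin{lemma}\label{lemma:family}
The function $\Lambda$ is holomorphic for $0<\Re z<\frac n2+1$, and is bounded in each closed substrip. Let $M=\norm{f}_{[p]}^p\norm{g}_{[p]}^p$.
\newline
(a) $\Lambda(1)=2\pi\,\omega(\cB(g,f))$.
\newline
(b) $|\Lambda(z)|\le(2\pi)^{n/2}M^{1/2}$ whenever $\Re z=n/2$.
\newline
(c) There is a positive measure $\sigma$ on $(0,\infty)$, of mass at most $M$, such that
\[
\Lambda(z)=\gamma(z)\int\zeta^{-z}\,d\sigma(\zeta)\qquad\text{for }0<\Re z<1,
\]
the integral being absolutely convergent.
\end{lemma}

\begin{proof}
Taking Fourier transforms in the real variable only,
\begin{equation}\label{Khat}
\widehat{K_z}(\tau)=\iint\omega\big(\widehat{g_z}(x,-\tau)\otimes\widehat{f_z}(y,\tau)\big)\,U_\tau(x,y)\,dx\,dy.
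\end{equation}
The function $K_z$ is a finite linear combination of bounded, continuous, integrable functions independent of $z$, one for each pair of steps. The coefficients are entire, and bounded in vertical strips. By \eqref{admissible}, and since $\widehat{\one_J}(\tau)=O(|\tau|^{-1})$, the Fourier transforms of these functions are $O(\min(1,|\tau|^{-n/2-1}))$. This proves the first assertion. Fourier inversion gives $\Lambda(1)=2\pi K_1(0)$, which is (a).

Inequality \eqref{admissible} remains true when the product $\alpha\beta$ is replaced by the inner product of two vector-valued functions, as one sees by expanding in an orthonormal basis. Moreover $\omega(A\otimes B)=\langle(I\otimes B)\psi,(A^*\otimes I)\psi\rangle$. Therefore \eqref{Khat} gives
\[
|\tau|^{\frac n2-1}|\widehat{K_z}(\tau)|\le(2\pi)^{\frac n2-1}\,
\big\|(\widehat{g_z}(\cdot,-\tau)^*\otimes I)\psi\big\|_{L^2(X)}\,
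\big\|(I\otimes\widehat{f_z}(\cdot,\tau))\psi\big\|_{L^2(Y)}.
\]
Integrate in $\tau$, using Cauchy--Schwarz and Plancherel. If $\Re z=n/2$ then $f_z^*f_z=f^p$ and $g_zg_z^*=g^p$, and (b) follows.

For (c), use at each point the spectral decompositions
\begin{equation}\label{spectral}
f=\sum_{a>0}a^dP_a,\qquad g=\sum_{b>0}b^dP'_b.
\end{equation}
Then $f_z=\sum a^{n-z}P_a$ and $g_z=\sum b^{n-z}P'_b$. For each $a,b$, the measure
\[
(ab)^n\,\omega\big(P'_b(x,t)\otimes P_a(y,t+r+u)\big)\,du\,d\nu_{x,y}(r)\,dt\,dx\,dy
\]
is positive, because a tensor product of projections is a projection. Push it forward by $\zeta=ab|u|$, and let $\sigma$ be the sum over $a,b$. Integrating first in $u$ shows that $\sigma$ has mass at most $\omega(\int g^p\otimes\int f^p)\le M$. For $0<\Re z<1$ we have $\int\zeta^{-z}d\sigma=\int|u|^{-z}K_z(u)\,du$, with absolute convergence. Now apply \eqref{riesz}.
\end{proof}

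\section{A three lines lemma}\label{section:threelines}

Define
\begin{equation}
h(z)=\frac{(n-1)(n-2)}{z(z-1)(n-1-z)(n-z)}.
\end{equation}
This function is positive on the line $\Re z=n/2$. Its poles to the left of that line are $1$ and $0$, with residues $1$ and $-(n-2)/n$. Closing the contour to the left therefore gives
\begin{equation}\label{hmass}
\frac1{2\pi}\int_\R h(\tfrac n2+is)\,ds=\frac2n.
\end{equation}
The restriction on the dimension enters only through the next lemma.

\begin{lemma}\label{lemma:kernel}
Let $3\le n\le8$. There is a function $\kappa:\R\to\R$ such that $\kappa\le(n-2)/n$ and
\[
\int_\R\kappa(u)e^{zu}\,du=-\frac{h(z)}{c(z)}\qquad\text{for }0<\Re z<1,
\]
the integral being absolutely convergent.
\end{lemma}

\begin{proof}
We have
\[
16\,\Gamma(\tfrac{9-z}2)=(1-z)(3-z)(5-z)(7-z)\,\Gamma(\tfrac{1-z}2)
\]
and $(3-z)(5-z)=15-z(8-z)$. Consequently
\begin{equation}\label{factorization}
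-\frac{h(z)}{c(z)}=L(z)\Big(\frac{15}{z(8-z)}-1\Big),
\end{equation}
where, for a certain constant $C_n>0$,
\[
L(z)=C_n\,\frac{\Gamma(\frac{n-z}2)}{\Gamma(\frac{9-z}2)}\,\Big(1+\frac{8-n}{n-1-z}\Big)\Big(1+\frac{8-n}{n-z}\Big).
\]
Let $\Re z<n-1$. The Beta integral gives
\[
\frac{\Gamma(\frac{n-z}2)}{\Gamma(\frac{9-z}2)}=\frac2{\Gamma(\frac{9-n}2)}\int_0^\infty e^{zu}\,e^{-nu}(1-e^{-2u})^{(7-n)/2}\,du,
\]
and $(b-z)^{-1}=\int_0^\infty e^{zu}e^{-bu}\,du$ for $b\ge n-1$. Products of such transforms correspond to convolutions. Since $8-n\ge0$, there are nonnegative functions $N_1,N_2$, supported in $[0,\infty)$, with
\[
L(z)=\int N_1(u)e^{zu}\,du,\qquad \frac{15L(z)}{8-z}=\int N_2(u)e^{zu}\,du .
\]
Comparing residues at $z=0$ in \eqref{factorization}, and using $c(0)=1$, we find that $\int N_2=(n-2)/n$. Set
\[
\kappa(u)=\int_u^\infty N_2(t)\,dt-N_1(u).
\]
Then $\kappa\le (n-2)/n$. By Fubini's theorem, for $0<\Re z<1$ the transform of $\kappa$ is the right-hand side of \eqref{factorization}.
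\end{proof}

\begin{lemma}\label{lemma:threelines}
Let $3\le n\le8$. Let $\Omega$ be holomorphic near the strip $\frac12\le\Re z\le\frac n2$, with at most polynomial growth in the strip. Suppose that
\[
c(z)\Omega(z)=\int\zeta^{-z}\,d\varrho(\zeta)\qquad\text{for }\Re z=\tfrac12,
\]
where $\varrho$ is a positive measure on $(0,\infty)$, of mass at most $1$, with $\int\zeta^{-1/2}d\varrho<\infty$. Then
\begin{equation}\label{threelines}
1-\Re\Omega(1)\ \ge\ \frac1{2\pi}\int_\R h(\tfrac n2+is)\,\big(1-\Re\Omega(\tfrac n2+is)\big)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$ let $E(z)=\exp(\eps(z-\frac n2)^2)$. Then $E(z)=\int e_\eps(u)e^{zu}\,du$, where
\[
e_\eps(u)=(4\pi\eps)^{-1/2}e^{-nu/2-u^2/4\eps}>0.
\]
Thus $\kappa_\eps=\kappa*e_\eps$ satisfies $\kappa_\eps\le\frac{n-2}nE(0)$. The function $\kappa_\eps(u)e^{u/2}$ is the convolution of an integrable function with a Gaussian. So Fourier inversion applies at every point, and gives
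\[
\kappa_\eps(\log\zeta)=-\frac1{2\pi i}\int_{\Re z=1/2}\frac{h(z)}{c(z)}\,E(z)\,\zeta^{-z}\,dz.
\]
Integrate against $\varrho$, and then move the contour to $\Re z=n/2$. Both operations are justified by the Gaussian decay of $E$. The only pole crossed is $z=1$. We obtain
\[
\int\kappa_\eps(\log\zeta)\,d\varrho(\zeta)
=E(1)\Omega(1)-\frac1{2\pi}\int_\R (h\Omega)(\tfrac n2+is)\,e^{-\eps s^2}\,ds.
\]
The left-hand side is at most $\frac{n-2}nE(0)$.

It remains to let $\eps\to0$. If $\Omega$ is bounded on $\Re z=n/2$, then dominated convergence and \eqref{hmass} yield \eqref{threelines}. The same holds whenever the integral in \eqref{threelines} converges absolutely, which is the sense in which that inequality is asserted. We will apply it only in the bounded case.
\end{proof}

\begin{remark}\label{rem:eight}
For $n=9$, that is $d=8$, the function $h/c$ is a positive multiple of
\[
\frac{(3-z)(5-z)(7-z)}{(-z)(8-z)(9-z)}.
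\]
For $\Re z<0$ this is the transform of a unit mass at $0$ plus the density $\frac{35}{24}+\frac{15}8e^{-8u}-\frac{16}3e^{-9u}$ on $(0,\infty)$. That density is negative for small $u$, so the inequality $\kappa\le(n-2)/n$ is lost.
\end{remark}

\section{Upper bounds}\label{section:upper}

\begin{lemma}\label{lemma:approx}
Let $f,g$ be positive matrix functions with finite, nonzero norms. There are step functions $f_j,g_j$, with the same norms $\norm{\cdot}_{[p]}$ as $f,g$, which converge to $f,g$ almost everywhere and in $L^p$. For any such sequences,
\[
\omega(\cB(g,f))\le\liminf_{j\to\infty}\omega(\cB(g_j,f_j)).
\]
\end{lemma}

\begin{proof}
Approximate $f$ in $L^p$ by Hermitian linear combinations of functions $\one_{E\times J}$, take positive parts, and pass to a subsequence which converges almost everywhere and is dominated in $L^p$. Then $\int f_j^p\to\int f^p$, so the norms can be matched by scalar factors tending to $1$. Treat $g$ in the same way. By Fubini's theorem, the nonnegative functions $\omega(g_j(x,t)\otimes f_j(y,t+r))$ converge almost everywhere with respect to $d\nu_{x,y}(r)\,dt\,dx\,dy$. Apply Fatou's lemma.
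\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and of Theorem~\ref{thm:main}(i)]
Let $d\le7$. We may assume that $f,g$ are step functions with
\begin{equation}\label{normalization}
\norm{f}_{[p]}^p=\norm{g}_{[p]}^p=m.
\end{equation}
Using \eqref{gammac}, define
\begin{equation}\label{Omega}
\Omega(z)=\frac{\Lambda(z)}{m^2\gamma(z)c(z)}=\frac{\Gamma(\frac{n-z}2)}{2^zm^2\,\Gamma(\frac n2)\Gamma(\frac z2)}\,\Lambda(z).
\end{equation}
By Lemma~\ref{lemma:family} and Stirling's formula, $\Omega$ satisfies the hypotheses of Lemma~\ref{lemma:threelines}, with $\varrho=m^{-2}\sigma$. If $\Re z=n/2$, then $\Gamma(\frac{n-z}2)$ is the complex conjugate of $\Gamma(\frac z2)$, so
\begin{equation}\label{boundedbyone}
|\Omega(z)|\le\frac{(2\pi)^{n/2}m}{2^{n/2}m^2\,\Gamma(\frac n2)}=1.
\end{equation}
At $z=1$ we get $\Omega(1)=\omega(\cB(g,f))/(m_dm)$. Hence
\begin{equation}\label{deficit}
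1-\frac{\omega(\cB(g,f))}{m_d\,m}\ \ge\ \frac1{2\pi}\int_\R h(\tfrac n2+is)\big(1-\Re\Omega(\tfrac n2+is)\big)\,ds\ \ge\ 0.
\end{equation}
In view of \eqref{normalized}, this proves \eqref{general}. The case $T=\cR^\sharp$ is Theorem~\ref{thm:main}(i).

To see that large dimensions must be excluded, let $X$ and $Y$ each consist of one point of mass $1$, and let $d\nu(r)=(\sin(\pi r)/\pi r)^2\,dr$. Then $U_\tau=\max(0,1-|\tau|/2\pi)$, so $T$ is $d$-admissible for every $d$. For $f=g=\one_{[0,1]}$, the left-hand side of \eqref{general} is positive and independent of $d$. The right-hand side equals $\bA_d$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ruled}]
Here $\nu_{x,y}$ is a unit point mass. With $x=(u,v,w)$ and $y=(\tilde u,\tilde v,\tilde w)$, the kernel $U_\tau$ equals
\[
e^{i\tau u\cdot\tilde v}\;e^{-i\tau\varphi(v-\tilde v)}\;e^{i\tau(v\cdot\tilde u+w\cdot\tilde w)}
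\]
times a unimodular function of $x$ and a unimodular function of $y$. Read from right to left, this is a partial Fourier transform from $(\tilde u,\tilde w)$ to $(v,w)$, a multiplication by a unimodular function, and a partial Fourier transform from $\tilde v$ to $u$. So \eqref{admissible} holds, and $\norm{\cC_\varphi}\le\bA_d$.

The dilation $D(u,v,w,t)=(\lambda^2u,v,\lambda w,\lambda^2t)$ has Jacobian $\lambda^{d+1}$, and
\[
\big(\cC_\varphi(f\circ D^{-1})\big)\circ D=\lambda^{d-1}\cC_{\varphi/\lambda^2}f.
\]
It follows that $\norm{\cC_{\varphi/\lambda^2}}=\norm{\cC_\varphi}$. Let $\lambda\to\infty$ and apply Fatou's lemma, with $f$ continuous and nonnegative, to get $\norm{\cC_0}\le\norm{\cC_\varphi}$. Finally, expanding the quadratic form shows that $\cC_0$ differs from $\cR^\sharp$ only by vertical shears and the interchange of $u$ with $v$. These preserve measure, so $\norm{\cC_0}=\bA_d$.
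\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(iii)]
This is the classical interpolation argument. Let $d\ge2$, and let $f,g$ be step functions of norm $1$. By Lemma~\ref{lemma:family}, the function $\Theta(z)=z(1+z)^{-1}\Lambda(z)$ extends to be bounded and continuous on $0\le\Re z\le n/2$. On the right edge, $|\Theta|\le(2\pi)^{n/2}$. On the left edge, since $|\gamma(is)|^2=2\pi s^{-1}\coth(\pi s/2)$,
\[
|\Theta(is)|^2\le2\pi\,\frac{s\coth(\pi s/2)}{1+s^2}\le2\pi\,\frac{|s|+2/\pi}{1+s^2}\le2\pi.
\]
The ordinary three lines theorem gives $\pi\,\omega(\cB(g,f))=\Theta(1)\le(2\pi)^{3/2}$. Lemma~\ref{lemma:approx} extends this to all $f,g$.
\end{proof}

\section{Cases of equality}\label{section:equality}

In this section $d\le7$ and $T=\cR^\sharp$. The condition in Theorem~\ref{thm:uniqueness} is plainly sufficient. To prove that it is necessary, rescale so that \eqref{normalization} holds and $\omega(\cB(g,f))=m_dm$.

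We lift $f,g$ to $\R^n$. Write $\xi=\lambda(y',y_d,1)$ and $\eta=\mu(-x',1,-x_d)$, with $\lambda,\mu\ne0$. Then
\[
\xi\cdot\eta=\lambda\mu\,(y_d-x_d-x'\cdot y'),\qquad d\xi=|\lambda|^{n-1}d\lambda\,dy,\qquad d\eta=|\mu|^{n-1}d\mu\,dx.
\]
In terms of \eqref{spectral}, define even positive matrix functions
\[
F(\xi)=\sum_{a>0}e^{-\lambda^2/a^2}P_a(y),\qquad G(\eta)=\sum_{b>0}e^{-\mu^2/b^2}P'_b(x).
\]
They satisfy
\begin{equation}\label{Fmass}
\int F=\Gamma(\tfrac n2)\int f^p\le\pi^{n/2}I,\qquad \int F^2=2^{-n/2}\int F,
\end{equation}
and likewise for $G$. Let $\cF F(\eta)=\pi^{-n/2}\int e^{-2i\xi\cdot\eta}F(\xi)\,d\xi$. The operator $\cF$ is unitary, and is an involution on even functions.

\begin{lemma}\label{lemma:fourierpair}
We have $\int F=\pi^{n/2}I$, $\int G=\pi^{n/2}I$, and
\begin{equation}\label{fourierpair}
(I\otimes\cF F(\eta))\psi=(G(\eta)\otimes I)\psi\quad\text{for almost every }\eta.
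\end{equation}
\end{lemma}

\begin{proof}
We begin with an identity which holds for all step functions satisfying \eqref{normalization}. Substituting $\lambda\mapsto a\lambda$ and $\mu\mapsto b\mu$, and recalling the definition of $\sigma$, one finds that
\[
\int\omega(G\otimes\cF F)\,d\eta=\pi^{-n/2}\int J\,d\sigma,
\]
where
\[
J(\zeta)=\iint\cos(2\lambda\mu\zeta)\,|\lambda\mu|^{n-1}e^{-\lambda^2-\mu^2}\,d\lambda\,d\mu.
\]
Integration by parts in $\lambda$ shows that $J(\zeta)=O(\min(1,\zeta^{-1}))$. By \eqref{riesz},
\[
\int_0^\infty J(\zeta)\zeta^{z-1}\,d\zeta=2^{-z-1}\gamma(z)\Gamma(\tfrac{n-z}2)^2\qquad\text{for }0<\Re z<1.
\]
Apply Mellin inversion on $\Re z=\frac12$. Since $\int\zeta^{-z}d\sigma=m^2c(z)\Omega(z)$, \eqref{gammac} gives
\[
\int J\,d\sigma=\frac{m^2\Gamma(\frac n2)}{4\pi i}\int_{\Re z=1/2}\Gamma(\tfrac z2)\Gamma(\tfrac{n-z}2)\,\Omega(z)\,dz.
\]
The contour can be moved to $\Re z=n/2$ without crossing a pole. Because $\int_\R|\Gamma(a+it)|^2dt=2^{1-2a}\pi\Gamma(2a)$, the result is
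\begin{equation}\label{gaussianidentity}
\int\omega(G\otimes\cF F)\,d\eta=(\pi/2)^{n/2}\int_\R\Omega(\tfrac n2+is)\,w(s)\,ds,
\end{equation}
where $w$ is the probability density proportional to $|\Gamma(\frac n4+\frac{is}2)|^2$.

Now approximate the given extremal pair by step functions $f_j,g_j$ as in Lemma~\ref{lemma:approx}. By that lemma, the left-hand side of \eqref{deficit} for $(f_j,g_j)$ tends to zero. Since $w(s)\le Ch(\frac n2+is)$, it follows from \eqref{boundedbyone} and \eqref{deficit} that $\int\Re\Omega_j(\frac n2+is)\,w(s)\,ds\to1$. On the other hand, $F_j\to F$ almost everywhere and $\int\tr F_j\to\int\tr F$, so $F_j\to F$ in $L^1$. Similarly $G_j\to G$ in $L^1$. Passing to the limit in \eqref{gaussianidentity},
\[
\Re\int\big\langle(I\otimes\cF F)\psi,\,(G\otimes I)\psi\big\rangle\,d\eta=(\pi/2)^{n/2}.
\]
By \eqref{Fmass} and Plancherel, each of the two functions paired here has squared $L^2$ norm at most $(\pi/2)^{n/2}$. So they coincide, and both bounds are attained. The latter says that $\omega(I\otimes(\pi^{n/2}I-\int F))=0$, and similarly for $G$. As $\psi$ has full rank, the positive semidefinite matrices $\pi^{n/2}I-\int F$ and $\pi^{n/2}I-\int G$ vanish.
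\end{proof}

Since $\psi$ has full rank, the relation $(A\otimes I)\psi=(I\otimes\theta(A))\psi$ defines a linear bijection $\theta$ from operators on $\cK$ to operators on $\cH$. It reverses products and preserves the identity, hence commutes with exponentiation. Equation \eqref{fourierpair} reads $\cF F=\theta(G)$.

By a \emph{definite matrix form} we mean a homogeneous quadratic polynomial on $\R^n$, with Hermitian coefficients, whose values away from the origin are positive definite.

\begin{lemma}\label{lemma:gaussian}
There are definite matrix forms $Q,S$ such that $F=e^{-Q}$ almost everywhere and $\cF F=e^{-S}$.
\end{lemma}

\begin{proof}
For almost every $\eta$, the equation $\cF F(t\eta)=\theta(G(t\eta))$ holds for almost every $t$, and therefore by continuity for every $t\ne0$. As $t\to0$, the left-hand side tends to $I$, while $G(t\eta)$ tends to the projection onto the range of $g(x)$. So $g$ is invertible almost everywhere. Thus $G=e^{-R}$, where $R(\eta)=\mu^2g(x)^{-2/d}$ is positive definite and homogeneous of degree two, and
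\[
\cF F(t\eta)=\exp\big(-t^2\theta(R(\eta))\big)\qquad\text{for all }t\in\R.
\]
The trace of the right-hand side is smooth in $t$. Hence the nonnegative integrable function $\tr F$ has a finite second moment in almost every direction, and so in every direction. Differentiating twice at $t=0$ gives
\begin{equation}\label{thetaR}
\theta(R(\eta))=S(\eta),\qquad\text{where }S(\eta)=2\pi^{-n/2}\int(\xi\cdot\eta)^2F(\xi)\,d\xi.
\end{equation}
Since $F\ge0$ and $\int F$ is invertible, $S$ is a definite matrix form. By continuity, $\cF F=e^{-S}$ everywhere.

The same argument applies to the equation $\cF G=\theta^{-1}(F)$. It shows that $F=e^{-Q}$, where $Q$ is positive definite almost everywhere, and agrees almost everywhere with $\theta(S')$ for some definite matrix form $S'$. The quadratic polynomial $\theta(S')$ is then positive semidefinite everywhere, and is invertible away from the origin. So it is a definite matrix form.
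\end{proof}

\begin{lemma}\label{lemma:commute}
Let $Q,S$ be definite matrix forms with $\cF(e^{-Q})=e^{-S}$. Then the values of $S$ commute.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $Q(\xi)\ge\delta|\xi|^2I$. By analytic continuation,
\begin{equation}\label{laplace}
\pi^{-n/2}\int e^{2\xi\cdot\eta}e^{-Q(\xi)}\,d\xi=e^{S(\eta)}.
\end{equation}
So the positive matrix function
\[
W_\eta(\xi)=\pi^{-n/2}e^{2\xi\cdot\eta}\,e^{-S(\eta)/2}e^{-Q(\xi)}e^{-S(\eta)/2}
\]
has integral $I$. It satisfies $\norm{W_\eta(\xi)}\le e^{-\delta|\xi|^2/2}$ for $|\xi|\ge4|\eta|/\delta$. Fix $\eta'\in\R^n$. Treating that region and its complement separately gives
\[
\Big\|\int(\xi\cdot\eta')\,W_\eta(\xi)\,d\xi\Big\|\le C(1+|\eta|).
\]
Let $S(\eta,\eta')$ be the symmetric bilinear form associated to $S$. Differentiating \eqref{laplace} in the direction $\eta'$ identifies the last integral as
\[
\int_{-1/2}^{1/2}e^{rS(\eta)}S(\eta,\eta')e^{-rS(\eta)}\,dr.
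\]
Replace $\eta$ by $t\eta$, and work in an orthonormal basis in which $S(\eta)$ is diagonal, with eigenvalues $s_i$. The $(i,j)$ entry is
\[
t\,S(\eta,\eta')_{ij}\int_{-1/2}^{1/2}e^{rt^2(s_i-s_j)}\,dr.
\]
This is $O(t)$ as $t\to\infty$, so $S(\eta,\eta')_{ij}=0$ unless $s_i=s_j$. We have shown that the commutator $[S(\eta),S(\eta,\eta')]$ vanishes identically. Its derivative with respect to $\eta$ in the direction $\eta'$ is $[S(\eta),S(\eta')]$, which therefore vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
By Lemmas~\ref{lemma:gaussian} and \ref{lemma:commute}, $S=\sum_jS_j\Pi_j$. Here the $S_j$ are distinct positive definite scalar quadratic forms, and the $\Pi_j$ are the projections of an orthogonal decomposition $\cH=\bigoplus_j\cH_j$ into nonzero subspaces. Inverting the Fourier transform gives $Q=\sum_jS_j^*\Pi_j$, where $S_j^*$ is the form dual to $S_j$. Thus
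\[
f=\sum_jf_j\Pi_j,\qquad f_j(y)=S_j^*(y',y_d,1)^{-d/2}.
\]

Put $\Pi'_j=\theta^{-1}(\Pi_j)$. These are mutually annihilating idempotents with sum $I$, and $R=\sum_jS_j\Pi'_j$ by \eqref{thetaR}. For almost every $\eta$, the matrix $R(\eta)$ is Hermitian and the numbers $S_j(\eta)$ are distinct. So the $\Pi'_j$ are its spectral projections, and their ranges $\cK_j$ are orthogonal. It follows that $g=\sum_jg_j\Pi'_j$ with $g_j$ scalar.

Since $(\Pi'_j\otimes\Pi_i)\psi=(I\otimes\Pi_i\Pi_j)\psi$, we have $\psi=\sum_j\psi_j$ with $0\ne\psi_j\in\cK_j\otimes\cH_j$. By Lemma~\ref{lemma:fourierpair}, $\int f_j^p=\int g_j^p=m$. Finally
\[
m_d\,m=\omega(\cB(g,f))=\sum_j\norm{\psi_j}^2\,\cB(g_j,f_j),
\]
and each $\cB(g_j,f_j)$ is at most $m_dm$. So every pair $(g_j,f_j)$ realizes equality in \eqref{scalar}.
\end{proof}

\section{On high dimensions}\label{section:high}

It remains to prove the lower bounds in Theorem~\ref{thm:main}. We use standard facts about spherical harmonics \cite[Chapter 9]{AAR}. The harmonics of degree $2j$ on $S^{n-1}$ form a space of dimension
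\[
D_j=\frac{4j+n-2}{n-2}\,\frac{(n-2)_{2j}}{(2j)!}.
\]
With respect to normalized measure, its reproducing kernel is $D_jZ_j(u\cdot v)$, where $Z_j$ is the Gegenbauer polynomial of degree $2j$ normalized by $Z_j(1)=1$. One has
\[
\mathbb E_uZ_j(u\cdot v)^2=D_j^{-1},\qquad Z_j(0)=(-1)^j(\tfrac12)_j\big/(\tfrac{n-1}2)_j.
\]
The duplication formula $(2a)_{2j}=4^j(a)_j(a+\frac12)_j$ gives
\begin{equation}\label{term}
D_jZ_j(0)^2=\frac{4j+n-2}{2j+n-2}\cdot\frac{(\frac n2)_j}{(\frac{n-1}2)_j}\cdot\frac{(\frac12)_j}{j!}.
\end{equation}
For $k\ge1$, set
\[
N_k=\sum_{j=0}^kD_j=\binom{n+2k-1}{2k},\qquad \Sigma_k=\sum_{j=0}^kD_jZ_j(0)^2.
\]

\begin{lemma}\label{lemma:example}
For all $d\ge2$ and $k\ge1$, \ $\bA_d^\otimes\ge N_k^{-2/n}\,\Sigma_k\,\bA_d$.
\end{lemma}

\begin{proof}
Let $\cH=\cK$ be the space of even polynomials of degree at most $2k$ on $S^{n-1}$, with the normalized $L^2$ inner product. Let $e_u\in\cH$ represent evaluation at $u$, so that $\norm{e_u}^2=N_k$. The rank one operators $V(u)=e_ue_u^*$ satisfy $\mathbb E_uV(u)=I$. Take
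\[
\Phi=\Psi=V^{1/p}=N_k^{-1/n}V
\]
in Lemma~\ref{lemma:sphere}. Then \eqref{normalization} holds.

Regard elements of $\cK\otimes\cH$ as functions of $(v,u)$. For any unit vector $\psi$,
\[
\omega(V(v)\otimes V(u))=|\psi(v,u)|^2.
\]
Choose
\[
\psi(v,u)=\Sigma_k^{-1/2}\sum_{j=0}^kD_jZ_j(0)\,Z_j(u\cdot v).
\]
This is a unit vector, and $|\psi(v,u)|^2=\Sigma_k$ whenever $u\perp v$. By Lemma~\ref{lemma:sphere},
\[
\omega(\cB(g,f))=m_d\,m\,N_k^{-2/n}\,\Sigma_k.
\]
Now use \eqref{normalized}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $k=1$. Then $N_1=n(n+1)/2$ and, by \eqref{term}, $\Sigma_1=\frac32\cdot\frac n{n-1}$. We need $\Sigma_1^{n/2}>N_1$. Since $(n/(n-1))^n>e$, it suffices that
\[
\sqrt e\,(3/2)^{n/2}>n(n+1)/2.
\]
For $n=27$ the left-hand side exceeds $392$, and the right-hand side equals $378$. When $n\ge27$ increases by one, the left-hand side is multiplied by $\sqrt{3/2}$, and the right-hand side by the smaller factor $(n+2)/n$. So the inequality holds for all $n\ge27$, that is, for all $d\ge26$.
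\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(iii)]
By \eqref{term},
\[
\Sigma_k\ge\sum_{j=0}^k\frac{(\frac12)_j}{j!}=\prod_{j=1}^k\Big(1+\frac1{2j}\Big)\ge\prod_{j=1}^k\Big(1+\frac1j\Big)^{1/2}=\sqrt{k+1}.
\]
Take $k=\lfloor n/2\rfloor$. Then $\Sigma_k\ge\sqrt{n/2}$, while $N_k\le2^{n+2k}\le4^n$, so that $N_k^{2/n}\le16$. Lemma~\ref{lemma:example} completes the proof.
\end{proof}

\end{document}
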